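# Talagrand's inequality for stochastic heat equations with measurable drift and Sobolev diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the quadratic transportation inequality $T_2$, in uniform and Hölder norms, for parabolic SPDEs driven by multiplicative space-time white noise. The drift may be discontinuous and locally unbounded, and the diffusion coefficient need not be Lipschitz. For Lipschitz diffusion coefficients we also allow bounded measurable path-dependent drifts. The main tool is a perturbation theorem: on Wiener space, $T_2$ survives every change of measure satisfying the martingale Muckenhoupt condition $A_2$. The exponent $2$ is optimal, and the corresponding statement for the logarithmic Sobolev inequality is false.

## 1. Introduction

### 1.1 Setting

A *gauge* on a separable Banach space $E$ is a lower semicontinuous seminorm $N:E\to[0,\infty]$, with the value $\infty$ allowed. Put
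$$\mathcal W_N(\nu,\mu)^2=\inf\{\mathbb E\,N(X-Y)^2:\ X\sim\nu,\ Y\sim\mu\}.$$
We say that $\mu$ satisfies $T_2(C)$ for $N$ if $\mathcal W_N(\nu,\mu)^2\le 2C\,H(\nu|\mu)$ for all $\nu$, where $H$ is relative entropy.

We work in the setting of Khoshnevisan and Sarantsev [KS]. Let $\mathscr L=\frac12a^2\partial_x^2+b\,\partial_x$ on $[0,D]$, with $a,b$ smooth, $a$ bounded away from zero, and Dirichlet, Neumann or periodic boundary conditions. For $u_0\in L^\infty$ and Borel coefficients, consider
$$\partial_tu=\mathscr Lu+g(t,x,u)+h(t,x,u)+\sigma(t,x,u)\dot W,\qquad 0<t\le T.\tag{1}$$
Here $g$ is the regular part of the drift and $h$ is the rough part.

Let $G$ be the heat kernel and $I(t,x)=\int G(t,x,y)u_0(y)\,dy$. For $\xi=(t,x)$ and $\lambda\ge0$ set
$$k^\lambda_\xi(s,y)=1_{s<t}\,e^{-\lambda(t-s)}G(t-s,x,y),$$
$$\mathcal G_\lambda f(\xi)=\iint k^\lambda_\xi f\,dy\,ds,\qquad \mathcal S_\lambda f(\xi)=\iint k^\lambda_\xi f\,dW.$$
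For (1), the space $E$ consists of the continuous functions on $[0,T]\times[0,D]$ that vanish at $t=0$. A solution is an adapted field with $u-I\in E$ and $u=I+\mathcal G_0[g(u)+h(u)]+\mathcal S_0\sigma(u)$.

Let $d(\xi,\xi')=|t-t'|^{1/2}+|x-x'|$. Besides the uniform norm we use the gauges
$$\|w\|_\alpha=\|w\|_\infty+\sup_{\xi\ne\xi'}\frac{|w(\xi)-w(\xi')|}{d(\xi,\xi')^\alpha},\qquad \|w\|_{\rm CM}=\inf\{\|f\|_{L^2}:w=\mathcal G_0f\}.$$
By (10) below, the Cameron–Martin gauge $\|\cdot\|_{\rm CM}$ dominates a multiple of $\|\cdot\|_{1/2}$.

### 1.2 Previous results

Talagrand [T] proved $T_2$ for Gaussian measures. Feyel and Üstünel [FU] extended it to Wiener measure with the Cameron–Martin metric; see also [DGW].

Suppose that $h=0$, that $g$ is Lipschitz, and that $\sigma$ is bounded and Lipschitz. Then [KS] gives $T_2$ in $L^2$, and in the uniform norm if $\sigma$ is constant. Shang and Zhang [SZ1] obtained the uniform norm for multiplicative noise. Later work treats random initial data [WZ], the whole line [LSZ] and mean reflection [ZQ]. Fixed-time and invariant laws are treated in [SZ2], for dissipative drift and Lipschitz $\sigma$. To my knowledge, all existing $T_2$ results for (1) need a Lipschitz $\sigma$ and at least a one-sided Lipschitz condition on the drift.

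For finite-dimensional SDEs, Bahlali, Mouchtabih and Tangpi [BMT] allow measurable Markovian drifts and Sobolev diffusion coefficients, using Zvonkin's transformation. Path-dependent coefficients are treated under Lipschitz conditions in [P, BL]. The general perturbation theorem for $T_2$, due to Gozlan, Roberto and Samson [GRS], requires a density bounded above and below.

### 1.3 New results

Fix $L\ge1$. We assume $|\sigma|\le L$, $|g(t,x,0)|\le L$, and one of the following two sets of conditions, for all $(t,x)$. The state variable is denoted by $z$.

**(A) Rough coefficients.** Let $p\in(3,\infty]$ and $\frac{2p}{p-1}<q<\infty$ (so $q>2$ if $p=\infty$). The function $g$ is $L$-Lipschitz in $z$. The function $\sigma$ is locally absolutely continuous in $z$, satisfies $\sigma\ge1/L$, and
$$\big\|(|\partial_z\sigma(t,x,\cdot)|-L)_+\big\|_{L^p(\mathbb R)}\le L,\qquad \big\|(|h(t,x,\cdot)|-L)_+\big\|_{L^q(\mathbb R)}\le L.$$

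**(B) Path-dependent drift.** The function $\sigma$ is $L$-Lipschitz in $z$ and may vanish. The function $g$ is locally Lipschitz in $z$, uniformly in $(t,x)$, and $g(t,x,z)-g(t,x,z')\le L(z-z')$ for $z>z'$. Finally $h=\sigma\theta$, where $\theta$ is any predictable functional of the path of $u$ with $|\theta|\le L$. In this case put $p=\infty$.

**Theorem 1.** *Under (A) or (B), equation (1) has a weak solution with $\iint h(u)^2<\infty$ a.s., and such a solution is unique in law. The law of $u-I$ satisfies $T_2(C)$ for each of the following gauges:*

1. *the uniform norm;*
2. *$\|\cdot\|_\alpha$ for every $0<\alpha<\frac12-\frac3{2p}$, if $g$ is $L$-Lipschitz;*
3. *$\|\cdot\|_{\rm CM}$, if $g$ is $L$-Lipschitz and $\sigma$ does not depend on $z$.*

*The constant $C$ depends only on $T,D,\mathscr L,L,p,q,\alpha$.*

Subtracting the deterministic function $I$ does not affect $T_2$. Hence case (B) with $h=0$ already contains the inequalities of [KS] and [SZ1], apart from the values of the constants, and strengthens their metrics.

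The main gain is that $h$ needs no continuity and $\sigma$ need not be Lipschitz. For example, (A) covers
$$\sigma(z)=1+(|z|\wedge1)^{7/10},\qquad h(z)=|z|^{-1/4}1_{z\neq0}+\text{any bounded Borel function},$$
with $p=3.2$ and $q=3$. Case (B) covers $g(z)=z-z^3$ with a bounded measurable perturbation. I do not claim that the ranges of $p,q,\alpha$ are optimal.

Theorem 1 rests on an abstract result. Let $W$ be the canonical Wiener process with finitely or countably many coordinates. Write $P_0$ for its law and $(\mathcal F_t)_{t\le T}$ for its augmented filtration. For a predictable $\ell^2$-valued process put $\|\eta\|^2=\int_0^T|\eta_t|^2dt$.

Call $\eta$ a *drift* if $\|\eta\|<\infty$ a.s. and the stochastic exponential $Z^\eta=\mathcal E(\int\eta\,dW)$ is a martingale. Then $W^\eta=W-\int_0^\cdot\eta\,dt$ is a Wiener process under $P_\eta=Z_T^\eta P_0$. By martingale representation, every probability equivalent to $P_0$ has the form $P_\eta$.

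For equivalent probabilities $P',P$ on a filtered space, with density process $Z$, write $P'\in A_2(P,\Lambda)$ if
$$Z_t\,\mathbb E_P[Z_T^{-1}\mid\mathcal F_t]\le\Lambda\qquad\text{for all }t\le T.$$
Necessarily $\Lambda\ge1$.

**Theorem 2.** *Let $\Phi$ be a Borel map from Wiener space to a separable Banach space with a gauge $N$. Put $U=\Phi(W)$ and $U^\eta=\Phi(W^\eta)$. Suppose that*
$$\mathbb E_\zeta\,N(U^\eta-U^{\eta'})^2\le K\,\mathbb E_\zeta\|\eta-\eta'\|^2\tag{S}$$
*for all drifts $\eta,\eta',\zeta$ with $P_\zeta\in A_2(P_\eta,\Lambda)$. Then, for every $P\in A_2(P_0,\Lambda)$, the law of $U$ under $P$ satisfies $T_2(cK\Lambda^3)$ for $N$. Here $c$ is a universal constant.*

**Corollary 3.** *On $C([0,T];\mathbb R^d)$, every $P\in A_2(P_0,\Lambda)$ satisfies $T_2(c\Lambda^3)$ for the Cameron–Martin norm. In particular, let $\theta$ be any predictable functional with $\int_0^T|\theta|^2dt\le M$. Then the law of $dX=\theta(t,X)\,dt+dW$, $X_0=0$, satisfies $T_2(ce^{3M})$ in every dimension.*

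*Proof.* The identity map satisfies (S) with $K=1$. For the second claim,
$$Z^\theta_t/Z^\theta_T=\mathcal E\Big(-\int_t^\cdot\theta\,dW\Big)_T\exp\int_t^T|\theta|^2ds,$$
so we may take $\Lambda=e^M$. ∎

Section 5 shows that $A_2$ cannot be replaced by $A_r$ for any $r>2$. It also shows that the laws in Theorem 1 can fail the logarithmic Sobolev inequality.

The usual proof of $T_2$ drives two solutions by the same noise and must control $h(u)-h(v)$. We never compare two values of $h$. We first prove a Poincaré inequality, which handles bounded densities. We then reduce to that case by stopping the density martingale when it reaches $2$.

## 2. Martingale weights

All filtrations satisfy the usual conditions, and all stopping times are capped at $T$. A continuous increasing adapted process $A$ with $A_0=0$ is *$\delta$-Carleson* if $\mathbb E[A_T-A_t\mid\mathcal F_t]\le\delta$ for all $t$. By right continuity, this condition and the $A_2$ condition extend to stopping times.

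The following facts belong to the classical theory of weights and BMO martingales [K]. We include proofs.

**Lemma 4.** *Let $A$ be $\delta$-Carleson under $P$, and let $P'\in A_2(P,\Lambda)$.*

*(a) If $X\ge0$ is continuous, increasing and adapted, then $\|\int_0^TX\,dA\|_{L^j(P)}\le j\delta\|X_T\|_{L^j(P)}$ for $j\ge1$.*

*(b) For every stopping time $\tau$,*
$$\mathbb E'\Big[\exp\frac{A_T-A_\tau}{32\Lambda\delta}\,\Big|\,\mathcal F_\tau\Big]\le2.$$
*In particular, $A$ is $32\Lambda\delta$-Carleson under $P'$.*

*(c) Suppose the density process is $Z=\mathcal E(\int\theta\,dW)$, with $W$ a $P$-Wiener process. Put $B=64\Lambda^2$. Then $\int_0^\cdot|\theta|^2dt$ is $B$-Carleson under $P'$, and*
$$\mathbb E'\Big[\exp\Big(B^{-1}\int_\tau^T|\theta|^2dt\Big)\,\Big|\,\mathcal F_\tau\Big]\le2.$$

*Proof.* (a) Let $\tau_s=\inf\{t:X_t>s\}\wedge T$. Then
$$\mathbb E\int X\,dA=\int_0^\infty \mathbb E[(A_T-A_{\tau_s})1_{\tau_s<T}]\,ds\le\delta\,\mathbb EX_T.$$
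For $j>1$ put $J_t=\int_0^tX\,dA$. By stopping $A$ we may assume that $J$ is bounded. The case $j=1$ gives
$$\mathbb EJ_T^j=j\,\mathbb E\int J^{j-1}X\,dA\le j\delta\,\mathbb E[J_T^{j-1}X_T],$$
and Hölder's inequality concludes.

(b) Cauchy–Schwarz gives $P(\Gamma|\mathcal F_\tau)^2\le\Lambda P'(\Gamma|\mathcal F_\tau)$ for every event $\Gamma$. Since $P(A_T-A_\tau\le2\delta\mid\mathcal F_\tau)\ge\frac12$, it follows that
$$P'(A_T-A_\tau>2\delta\mid\mathcal F_\tau)\le\kappa:=1-\tfrac1{4\Lambda}.$$
Iterate at the times when $A-A_\tau$ reaches $2\delta,4\delta,\dots$. This gives $P'(A_T-A_\tau>2n\delta\mid\mathcal F_\tau)\le\kappa^n$. For $s=1/(16\Lambda)$ we have $e^s\le1+1/(8\Lambda)$. So the exponential moment is at most $1+(e^s-1)/(1-e^s\kappa)\le2$.

(c) Let $\tau_n$ be the time at which $\int_\tau^\cdot|\theta|^2$ reaches $n$. Since $1/Z$ is a submartingale, Jensen's inequality gives
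$$\tfrac12\mathbb E\Big[\int_\tau^{\tau_n}|\theta|^2dt\,\Big|\,\mathcal F_\tau\Big]=\mathbb E\Big[\log\frac{Z_\tau}{Z_{\tau_n}}\,\Big|\,\mathcal F_\tau\Big]\le\log\Lambda.$$
Let $n\to\infty$ and apply (b) with $\delta=2\Lambda$. ∎

## 3. Proof of Theorem 2

Write $P=P_\theta$ and $Z=Z^\theta$, and let $\mu$ be the law of $U$ under $P$.

### Step 0. Reduction to finite dimension

By Hahn–Banach and separability, $N=\sup_j|\ell_j|$ for a sequence of continuous linear forms. Put $\pi_n=(\ell_1,\dots,\ell_n)$. Then $\pi_n\Phi$ satisfies (S) for the norm $|\cdot|_\infty$ on $\mathbb R^n$.

Suppose that each image measure $\pi_n\mu$ satisfies $T_2(C)$. Entropy decreases under $\pi_n$, and couplings lift by disintegration. So for each $\nu$ there are couplings $(X_n,Y_n)$ of $\nu$ and $\mu$ with
$$\mathbb E|\pi_n(X_n-Y_n)|_\infty^2\le2CH(\nu|\mu).$$
These couplings are tight, and any weak limit point satisfies this bound for every $n$. Monotone convergence gives $T_2(C)$ for $N$.

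We may therefore assume $E=\mathbb R^n$ and $N=|\cdot|_\infty$. The dual norm is $|\cdot|_1$.

### Step 1. A Poincaré inequality

We claim that, for $f\in C_b^1(\mathbb R^n)$,
$$\operatorname{Var}_\mu f\le C_P\int|\nabla f|_1^2\,d\mu,\qquad C_P=(2+8B)K\Lambda.\tag{2}$$
The argument is a weighted version of the martingale method of [CHL], combined with Bismut's perturbation of the noise.

Write $f(U)=\mathbb E_0f(U)+\int m\,dW$. Let $k$ be predictable with $\|k\|$ bounded. The probability with density proportional to $Z_T^{-1}$ also belongs to $A_2(P_0,\Lambda)$, because the condition is symmetric in $Z_T$ and $Z_T^{-1}$. Take this probability as $P_\zeta$ in (S), with $\eta=0$ and $\eta'=\varepsilon k$. We get
$$\mathbb E_0\big[Z_T^{-1}|U-U^{\varepsilon k}|_\infty^2\big]\le K\varepsilon^2\,\mathbb E_0\big[Z_T^{-1}\|k\|^2\big]\le K\Lambda\varepsilon^2\,\mathbb E_0\int_0^T\frac{|k_t|^2}{Z_t}dt.\tag{3}$$
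In particular $U^{\varepsilon k}\to U$ in probability as $\varepsilon\to0$.

Girsanov's theorem gives $\mathbb E_0[f(U^{\varepsilon k})Z_T^{\varepsilon k}]=\mathbb E_0f(U)$. Equivalently,
$$\mathbb E_0\Big[f(U^{\varepsilon k})\frac{Z^{\varepsilon k}_T-1}{\varepsilon}\Big]=\mathbb E_0\frac{f(U)-f(U^{\varepsilon k})}{\varepsilon}.$$
Since $(Z_T^{\varepsilon k}-1)/\varepsilon\to\int k\,dW$ in $L^2(P_0)$, the left side tends to $\mathbb E_0\int\langle m,k\rangle dt$.

On the right, $|f(U)-f(U^{\varepsilon k})|\le D_\varepsilon|U-U^{\varepsilon k}|_\infty$, where $D_\varepsilon$ is the average of $|\nabla f|_1$ over the segment joining the two points. The variables $D_\varepsilon$ are bounded and tend to $|\nabla f(U)|_1$ in probability. Apply Cauchy–Schwarz with the weights $Z_T$ and $Z_T^{-1}$, and then (3):
$$\mathbb E_0\int\langle m,k\rangle dt\le\big(\mathbb E_P|\nabla f(U)|_1^2\big)^{1/2}\Big(K\Lambda\,\mathbb E_0\int\frac{|k|^2}{Z}dt\Big)^{1/2}.$$
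Take $k=Zm$ until $\int_0^\cdot(Z+Z^2)|m|^2dt$ reaches $j$, and $k=0$ afterwards. Letting $j\to\infty$ gives
$$\mathbb E_P\|m\|^2=\mathbb E_0\int Z|m|^2dt\le K\Lambda\,\mathbb E_P|\nabla f(U)|_1^2.\tag{4}$$

Now put $J_t=\int_0^t|m||\theta|\,ds$. Then
$$J_T^2=2\int J|m||\theta|\,dt\le2\|m\|\Big(\int J^2|\theta|^2dt\Big)^{1/2}.$$
After localization, Lemma 4(a) and (c) give $\mathbb E_PJ_T^2\le4B\,\mathbb E_P\|m\|^2$. Since
$$f(U)-\mathbb E_0f(U)=\int m\,dW^\theta+\int\langle m,\theta\rangle dt,$$
we obtain $\operatorname{Var}_\mu f\le(2+8B)\mathbb E_P\|m\|^2$. Together with (4), this proves (2).

### Step 2. From Poincaré to a transport–variance inequality

We claim that, for every probability $\nu=\rho\mu$,
$$\mathcal W_N(\nu,\mu)^2\le4C_P\operatorname{Var}_\mu\rho.\tag{5}$$
This implication is known in Euclidean and Riemannian settings [J, D, L]. Here is a proof for our norm.

For bounded Lipschitz $f$, let $Q_tf(x)=\inf_y\{f(y)+|x-y|_\infty^2/(2t)\}$. This function is bounded and Lipschitz in $(t,x)$. It satisfies $\partial_tQ_tf+\frac12|\nabla Q_tf|_1^2\le0$ almost everywhere. By convexity, its mollifications $f_t$, taken in space and forward in time, satisfy the same inequality everywhere.

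Put $\rho_t=(1-t)^2+(1-(1-t)^2)\rho$ and $s_t=(1-t)(\int|\nabla f_t|_1^2d\mu)^{1/2}$. By (2),
$$\frac d{dt}\int f_t\rho_t\,d\mu\le-\frac{s_t^2}2+2(1-t)\int f_t(\rho-1)\,d\mu\le-\frac{s_t^2}2+2s_t\sqrt{C_P\operatorname{Var}_\mu\rho}.$$
The right side is at most $2C_P\operatorname{Var}_\mu\rho$. Integrate over $[0,1]$ and remove the mollification to get
$$\int Q_1f\,d\nu-\int f\,d\mu\le2C_P\operatorname{Var}_\mu\rho.$$
Kantorovich duality gives (5).

### Step 3. Removing a drift after a stopping time

Write $\mu_Q$ for the law of $U$ under a probability $Q$. Let $Q=P_\eta$, let $\tau$ be a stopping time, and put $R=Z_\tau^\eta P_0$. We claim that
$$\mathcal W_N(\mu_Q,\mu_R)^2\le K\,\mathbb E_Q\int_\tau^T|\eta|^2dt.\tag{6}$$

The process $\hat\eta=\eta1_{(\tau,T]}$ is a drift. Moreover $P_{\hat\eta}=P_0$ on $\mathcal F_\tau$, and $Q=Z^\eta_\tau P_{\hat\eta}$. For $\Gamma\in\mathcal F_\tau$, the process $\hat\eta1_{\Gamma^c}$ is also a drift. Apply (S) to the pair $\hat\eta,\ \hat\eta1_{\Gamma^c}$, with $\zeta=\hat\eta$:
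$$\mathbb E_{\hat\eta}\big[1_\Gamma N(U^{\hat\eta}-U)^2\big]\le K\,\mathbb E_{\hat\eta}\big[1_\Gamma\|\hat\eta\|^2\big].$$
By monotone approximation we may replace $1_\Gamma$ by $Z_\tau^\eta$. Hence $\mathbb E_QN(U^{\hat\eta}-U)^2\le K\,\mathbb E_Q\|\hat\eta\|^2$.

It remains to identify the law of $U^{\hat\eta}$ under $Q$. Under $P_{\hat\eta}$ and given $\mathcal F_\tau$, the process $W^{\hat\eta}$ is the path $W_{\cdot\wedge\tau}$ continued by an independent Wiener process. The same is true of $W$ under $P_0$. Weighting both by $Z_\tau^\eta$ shows that $W^{\hat\eta}$ has law $R$ under $Q$. So $U^{\hat\eta}$ has law $\mu_R$ under $Q$, which proves (6).

### Step 4. Stopping the density

This step is a dynamic counterpart of the truncation of densities in [CG].

Let $\nu=\rho\mu$ with $H:=H(\nu|\mu)<\infty$. We may assume $\rho>0$. Otherwise replace $\nu$ by $(1-\varepsilon)\nu+\varepsilon\mu$, and use convexity of entropy and lower semicontinuity of $\mathcal W_N$.

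Put $Q=\rho(U)P$ and $M_t=\mathbb E_P[\rho(U)|\mathcal F_t]$. The martingale $M$ is a ratio of two stochastic exponentials, so it is continuous, and $M_0=1$. Define
$$\tau=\inf\{t:M_t=2\}\wedge T,\qquad Q'=M_\tau P.$$
Then $H(Q'|P)\le H(Q|P)=H$. Since $x\log x-x+1\ge(x-1)^2/4$ on $[0,2]$,
$$P(\tau<T)\le \mathbb E_P(M_\tau-1)^2\le4H.\tag{7}$$
The density of $\mu_{Q'}$ with respect to $\mu$ is a conditional expectation of $M_\tau$. So (5) and (7) give
$$\mathcal W_N(\mu_{Q'},\mu)^2\le16C_PH.\tag{8}$$

Now let $P_\eta$ be either $Q$ or $Q'$. We have $\frac12\mathbb E_\eta\|\eta-\theta\|^2\le H$. To see this, stop the identity
$$\log(Z^\eta/Z^\theta)=\int(\eta-\theta)\,dW^\eta+\tfrac12\int|\eta-\theta|^2dt$$
when its last integral reaches $j$. Its $P_\eta$-mean is then the relative entropy on the stopped $\sigma$-field, which is at most $H$. Let $j\to\infty$.

The entropy inequality, Lemma 4(c) and (7) give
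$$\frac1B\mathbb E_\eta\int_\tau^T|\theta|^2dt\le H+\log \mathbb E_P\exp\Big(\frac1B\int_\tau^T|\theta|^2dt\Big)\le H+\log\big(1+P(\tau<T)\big)\le5H.$$
Hence $\mathbb E_\eta\int_\tau^T|\eta|^2dt\le(4+10B)H$.

The measures $Q$ and $Q'$ agree on $\mathcal F_\tau$, so they produce the same $R$ in Step 3. Applying (6) to each of them gives
$$\mathcal W_N(\nu,\mu_{Q'})^2\le4K(4+10B)H.$$
Combining this with (8),
$$\mathcal W_N(\nu,\mu)^2\le\big(8K(4+10B)+32C_P\big)H\le2cK\Lambda^3H.\qquad∎$$

## 4. Proof of Theorem 1

Identify white noise with a cylindrical Wiener process on $L^2(0,D)$. We shall verify (S) for the *reference equation*
$$v=I+\mathcal G_0g(v)+\mathcal S_0\sigma(v),\tag{9}$$
and then show that adding $h$ is an $A_2$ change of measure.

Fix $0<\alpha<\frac12-\frac3{2p}$. Constants may depend on the parameters listed in Theorem 1, and on $\Lambda$ where it appears.

### 4.1 Kernel estimates

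The kernel $G$ is the transition density of the diffusion generated by $\mathscr L$. We use the standard bounds $0\le G\le Ct^{-1/2}$ and $\int G\,dy\le1$ for $t\le T$. They show that $k_\xi^\lambda$ is bounded in $L^r$ for each $r<3$, uniformly in $\xi$ and $\lambda$.

**Increments.** Let $\lambda\ge1$ and $w=\mathcal G_\lambda f$, with $f$ smooth and compactly supported. Multiply $\partial_tw+\lambda w=\mathscr Lw+f$ by $2a^{-2}\partial_tw$ and integrate in $x$. The boundary term vanishes under each of the three boundary conditions, so
$$\int a^{-2}(\partial_tw)^2+\frac d{dt}\int\big(\lambda a^{-2}w^2+\tfrac12(\partial_xw)^2\big)\le\int a^{-2}(b\,\partial_xw+f)^2.$$
Gronwall's lemma gives
$$\iint(\partial_tw)^2+\sup_t\int\big(\lambda w^2+(\partial_xw)^2\big)\le C\|f\|_{L^2}^2.$$
Now use $H^1\subset C^{1/2}$ and $\|\phi\|_\infty^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$, the latter for $\phi=w(t)$ and $\phi=w(t)-w(t')$. By density, for all $f\in L^2$,
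$$\|\mathcal G_\lambda f\|_{1/2}\le C\|f\|_{L^2},\qquad\|\mathcal G_\lambda f\|_\infty\le C\lambda^{-1/4}\|f\|_{L^2}.\tag{10}$$
The first bound also holds for $\lambda=0$, since $\mathcal G_0f=e^t\mathcal G_1(e^{-t}f)$.

By duality, $\|k^\lambda_\xi-k^\lambda_{\xi'}\|_{L^2}\le C\min(d^{1/2},\lambda^{-1/4})$, where $d=d(\xi,\xi')$. For $2<r<3$ and $0<\kappa<6/r-2$, interpolation with the bounds below $L^3$ gives
$$\|k^\lambda_\xi-k^\lambda_{\xi'}\|_{L^r}\le C\min(d^{1/2},\lambda^{-1/4})^\kappa.$$
As $r\downarrow\frac{2p}{p-1}$, we have $6/r-2\to1-3/p$. We can therefore fix $r\in(\frac{2p}{p-1},3)$ and $\alpha'>\alpha$ such that
$$\|k^\lambda_\xi-k^\lambda_{\xi'}\|_{L^r}\le c_\lambda\,d(\xi,\xi')^{\alpha'},\qquad c_\lambda\to0\text{ as }\lambda\to\infty.\tag{11}$$
The $L^2$ increment bound and Kolmogorov's criterion also give the standard estimate $\mathbb E\|\mathcal S_0f\|_\infty^2\le C\sup|f|^2$ for bounded predictable $f$.

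**A lower bound.** By Doob's inequality there is $R\ge1$ with the following property. If $t\le T$ and $R\sqrt t\le\min(x,D-x)$, the diffusion started at $x$ stays within $R\sqrt t$ of $x$ up to time $t$ with probability at least $\frac12$. Cauchy–Schwarz then gives $\int G(t,x,y)^2dy\ge1/(8R\sqrt t)$. Hence
$$\int_0^\varepsilon\!\!\int G(t,x,y)^2dy\,dt\ge\frac{\sqrt\varepsilon}{4R}\qquad\text{if }\varepsilon\le T,\ R\sqrt\varepsilon\le\min(x,D-x).\tag{12}$$

**A maximum principle.** Let $y,V,c$ be bounded on $[0,t]\times[0,D]$, with $c\le L$. Suppose $y=\mathcal G_\lambda(cy)+V$ there, with $\lambda\ge4L$. Then
$$\sup|y|\le4\sup|V|.\tag{13}$$
To prove this, put $V'=V+\mathcal G_\lambda(c^+y)$ and $w=y-V'=-\mathcal G_\lambda(c^-y)$. For $n\ge\sup c^-$, the resolvent identity gives
$$w=\mathcal G_{\lambda+n}\big((n-c^-)w-c^-V'\big).$$
So $\sup|w|\le\frac n{\lambda+n}\max(\sup|w|,\sup|V'|)$, which forces $\sup|w|\le\sup|V'|$. Therefore $\sup|y|\le2\sup|V'|\le2\sup|V|+\frac12\sup|y|$.

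### 4.2 A conditional density estimate

Under (A), $\sigma$ is uniformly $\gamma$-Hölder in $z$, with $\gamma=1-1/p>2/3$.

**Lemma 5.** *Assume (A), let $v$ solve (9), and let $1/\gamma<m<\infty$. For $s<t$ and $0<x<D$ put $\varrho=\min(\sqrt{t-s},x,D-x)$. Then, for Borel $\psi\ge0$,*
$$\mathbb E[\psi(v(t,x))\mid\mathcal F_s]\le C_m\,\varrho^{-1/(2m)}\|\psi\|_{L^m(\mathbb R)}.$$

*Proof.* We use the freezing method of Fournier and Printems [FP]. Condition on an arbitrary event of $\mathcal F_s$ of positive probability. No constant below depends on that event.

Let $0<\sqrt\varepsilon\le\varrho/R$, so that $t-\varepsilon\ge s$. Let $\bar v$ be the pathwise solution of
$$\bar v=I+\mathcal G_0g(\bar v)+\mathcal S_0\big(\sigma(v)1_{[0,t-\varepsilon]}\big).$$
It is $\mathcal F_{t-\varepsilon}$-measurable and equals $v$ up to time $t-\varepsilon$. The Itô isometry and Gronwall's lemma give $\|v(t',y)-\bar v(t',y)\|_{L^2(\Omega)}\le C\varepsilon^{1/4}$ for $t'\le t$. Consequently
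$$v(t,x)=\bar v(t,x)+\mathcal S_0\big(\sigma(\bar v)1_{(t-\varepsilon,t]}\big)(t,x)+\mathrm{Err},\qquad\|\mathrm{Err}\|_{L^2(\Omega)}\le C\varepsilon^{(1+\gamma)/4}.$$
Given $\mathcal F_{t-\varepsilon}$, the middle term is centered Gaussian. By (12), its variance is at least $\sqrt\varepsilon/(4RL^2)$. So the characteristic function $\chi$ of $v(t,x)$ satisfies
$$|\chi(\omega)|\le e^{-\omega^2\sqrt\varepsilon/C}+C|\omega|\varepsilon^{(1+\gamma)/4}.$$
For small $\delta>0$ choose $\varepsilon^{1/4}=(\varrho/R)^{1/2}(1+\sqrt\varrho|\omega|)^{\delta-1}$. This yields
$$|\chi(\omega)|\le C_\delta(1+\sqrt\varrho|\omega|)^{2\delta-\gamma}.$$
If $m(\gamma-2\delta)>1$, then $\|\chi\|_{L^m}\le C\varrho^{-1/(2m)}$.

For $m\le2$, Hausdorff–Young shows that $v(t,x)$ has a density whose $L^{m/(m-1)}$ norm obeys the same bound. For $m>2$, interpolate the density between $L^1$ and $L^2$. Hölder's inequality finishes the proof. ∎

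### 4.3 Weighted stability

In this subsection the filtered space is arbitrary. Let $v$ solve (9), driven by a $P$-Wiener process $W$. Let $P'\in A_2(P,\Lambda)$ have density process $\mathcal E(\int e\,dW)$; the case $P'=P$ is allowed. Let $w$ be adapted with $w-I\in E$, and put
$$\beta=\frac{|\sigma(v)-\sigma(w)|}{|v-w|}1_{v\ne w}.$$
Stochastic convolutions are taken with respect to $W$, also when they are estimated under $P'$.

**Lemma 6.** *Let $f$ be bounded and predictable. Suppose $|f(t,x)|\le\beta(t,x)X_t$, where $X$ is continuous, increasing and adapted, with $X_0=0$. Then, for $\lambda\ge1$,*
$$\mathbb E'\|\mathcal S_\lambda f\|_\alpha^2\le Cc_\lambda^2\,\mathbb E'X_T^2.$$

*Proof.* For deterministic $k\in L^r$ put $A_t=\int_0^t\!\int k^2\beta^2$. We first show that $A$ is $C\|k\|_{L^r}^2$-Carleson under $P$. This is clear if $p=\infty$, since $\beta$ is then bounded.

Let $p<\infty$. We use maximal functions, as is customary for SDEs with Sobolev coefficients [Z]. Put $\phi=(|\partial_z\sigma(t,x,\cdot)|-L)_+$, and let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator. A difference quotient is an average of the derivative, so
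$$\beta(t,x)\le L+\mathcal M\phi(v(t,x)),\qquad\|\mathcal M\phi\|_{L^p}\le C.$$
This bound does not involve $w$. Since $p>3$, we have $p/2>1/\gamma$. Lemma 5 with $m=p/2$ gives
$$\mathbb E[\beta(t,x)^2\mid\mathcal F_s]\le C\varrho^{-1/p}.$$
Since $r/(r-2)<p$, the function $(t,x)\mapsto\varrho^{-1/p}$ has bounded $L^{r/(r-2)}$ norm, uniformly in $s$. Hölder's inequality gives the Carleson bound under $P$. By Lemma 4(b), it also holds under $P'$, with a larger constant.

With the $P'$-Wiener process $W'=W-\int e\,dt$, we have
$$\Big|\iint kf\,dW\Big|\le\Big|\iint kf\,dW'\Big|+\Big(\int X\,dA\Big)^{1/2}\Big(\int X_t|e_t|^2dt\Big)^{1/2}.$$
The martingale on the right has quadratic variation at most $\int X^2dA$. The Burkholder–Davis–Gundy inequality and Lemma 4(a) and (c) give
$$\Big\|\iint kf\,dW\Big\|_{L^{2j}(P')}\le C_j\|k\|_{L^r}\|X_T\|_{L^{2j}(P')}.$$
Take $k=k^\lambda_\xi-k^\lambda_{\xi'}$, and fix $j\ge2$ with $2j(\alpha'-\alpha)>3$. By (11) and Kolmogorov's criterion in the parabolic metric,
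$$\mathbb E'\|\mathcal S_\lambda f\|_\alpha^{2j}\le\epsilon^{2j}\,\mathbb E'X_T^{2j},\qquad\epsilon=Cc_\lambda.$$

We lower the exponent by a stopping argument, as in [SZ1]. Apply the last bound with $f$ cut off when $X$ first exceeds $s$, and with $X\wedge s$ in place of $X$. This gives
$$P'\big(\|\mathcal S_\lambda f\|_\alpha>\epsilon s\big)\le P'(X_T>s)+s^{-2j}\,\mathbb E'(X_T\wedge s)^{2j}.$$
Integrating against $2s\,ds$ yields $\mathbb E'\|\mathcal S_\lambda f\|^2_\alpha\le3\epsilon^2\,\mathbb E'X_T^2$. ∎

**Lemma 7.** *Let $V$ be adapted with paths in $E$. Suppose that, up to a stopping time $\tau$, the difference $Y=v-w$ satisfies*
$$Y=\mathcal G_0[g(v)-g(w)]+\mathcal S_0[\sigma(v)-\sigma(w)]+V.\tag{14}$$
*Then $\mathbb E'\sup_{t\le\tau,\,x}|Y|^2\le C\,\mathbb E'\|V\|_\infty^2$. If $g$ is $L$-Lipschitz and $\tau=T$, then also $\mathbb E'\|Y\|_\alpha^2\le C\,\mathbb E'\|V\|_\alpha^2$.*

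*Proof.* Write $g(v)-g(w)=cY$, where $c\le L$ and $c$ is pathwise bounded. Put $y=e^{-\lambda t}Y$ and $f=e^{-\lambda t}(\sigma(v)-\sigma(w))$. Up to time $\tau$,
$$y=\mathcal G_\lambda(cy)+\mathcal S_\lambda f+e^{-\lambda t}V.\tag{15}$$
Let $\tau_n=\tau\wedge\inf\{t:\sup_x|y(t,x)|\ge n\}$ and $X_t=\sup_{s\le t\wedge\tau_n,\,x}|y(s,x)|$. For $\lambda\ge4L$, (13) and Lemma 6 give
$$\mathbb E'X_T^2\le32\,\mathbb E'\|\mathcal S_\lambda(f1_{[0,\tau_n]})\|_\infty^2+32\,\mathbb E'\|V\|_\infty^2\le Cc_\lambda^2\,\mathbb E'X_T^2+32\,\mathbb E'\|V\|^2_\infty.$$
Fix $\lambda$ with $Cc_\lambda^2\le\frac12$. Since $X_T\le n$, the first term on the right can be absorbed. Letting $n\to\infty$ proves the first claim.

For the second claim we have $|c|\le L$. Take Hölder norms in (15), and use (10), Lemma 6 and the first claim. ∎

### 4.4 The reference equation

Lemma 7 with $V=0$ gives pathwise uniqueness for (9), also up to stopping times. Strong existence is classical for Lipschitz coefficients [W]. We extend it as follows.

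Under (A), mollify $\sigma$ in $z$. The resulting $\sigma_n$ are Lipschitz, satisfy (A) with the same constants, and converge uniformly to $\sigma$. Let $v_n$ be the corresponding solutions. Apply Lemma 7 with coefficient $\sigma_n$, with $P'=P$, and with $V=\mathcal S_0[(\sigma_n-\sigma_l)(v_l)]$. This gives
$$\mathbb E\|v_n-v_l\|_\infty^2\le C\sup|\sigma_n-\sigma_l|^2.$$
So $v_n$ converges, and the limit solves (9).

Under (B), replace $g(z)$ by $g((-n)\vee z\wedge n)$, and let $v_n$ be the solution. Its drift has the form $g(0)+cv_n$ with $c\le L$. Applying (13) to $e^{-4Lt}v_n$ gives
$$\|v_n\|_\infty\le4e^{4LT}\,\|I+\mathcal G_0g(0)+\mathcal S_0\sigma(v_n)\|_\infty.$$
The right side is bounded in $L^2(\Omega)$, uniformly in $n$. So the local solutions do not explode.

In both cases we obtain a Borel map $\Phi$ such that $I+\Phi(W)$ is the unique solution of (9), for any driving Wiener process $W$.

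**Verification of (S).** Let $\eta,\eta',\zeta$ be as in (S), with $\Lambda$ arbitrary. Apply §4.3 with $P=P_\eta$, $P'=P_\zeta$, driving noise $W^\eta$, $v=I+U^\eta$ and $w=I+U^{\eta'}$. Since $W^{\eta'}=W^\eta-\int(\eta'-\eta)\,dt$, equation (14) holds with
$$V=\mathcal G_0[\sigma(w)(\eta'-\eta)].$$
By (10), $\|V\|_{1/2}\le C\|\eta-\eta'\|$. Lemma 7 therefore gives (S) for the gauges in parts 1 and 2 of Theorem 1.

In part 3 the stochastic term of (14) vanishes. Hence
$$\|Y\|_{\rm CM}\le L\sqrt{TD}\,\|Y\|_\infty+L\|\eta-\eta'\|,$$
and (S) follows from the uniform estimate.

### 4.5 Adding the rough drift

On Wiener space let $v=I+\Phi(W)$. Under (A) put $\theta=h(v)/\sigma(v)$. Under (B) let $\theta$ be the given functional, evaluated at $v$. In both cases
$$\mathbb E_0\Big[\int_s^t|\theta_{t'}|^2dt'\,\Big|\,\mathcal F_s\Big]\le C(t-s)^{3/4}.$$
Under (B) this is immediate. Under (A), Lemma 5 with $m=q/2$ bounds the conditional mean of $\theta(t',x)^2$ by $C\varrho^{-1/q}$. We integrate this bound, using $q>2$.

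Khasminskii's lemma states that a $\frac12$-Carleson process satisfies $\mathbb E[e^{A_T-A_s}|\mathcal F_s]\le2$. Applying it on finitely many short intervals gives
$$\mathbb E_0\Big[\exp\Big(3\int_s^T|\theta|^2dt\Big)\,\Big|\,\mathcal F_s\Big]\le C.$$
So $\theta$ is a drift, by Novikov's criterion. Moreover,
$$\frac{Z_s^\theta}{Z_T^\theta}=\mathcal E\Big(-2\int_s^\cdot\theta\,dW\Big)_T^{1/2}\exp\Big(\frac32\int_s^T|\theta|^2dt\Big).$$
Cauchy–Schwarz shows that $P_\theta\in A_2(P_0,\Lambda)$, where $\Lambda$ depends only on the stated parameters.

Under $P_\theta$, the field $v$ solves (1) with noise $W^\theta$. Theorem 2 and §4.4 now give all three transportation inequalities for its law.

It remains to prove uniqueness in law. Let $(u,\tilde W)$ be a weak solution under $\tilde P$ with $\iint h(u)^2<\infty$ a.s. Define $\theta(u)$ as above, so that $\|\theta(u)\|<\infty$ a.s. Let $\tau_n$ be the time at which $\int_0^\cdot|\theta(u)|^2dt$ reaches $n$.

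Under $\tilde P_n=\mathcal E(-\int\theta(u)\,d\tilde W)_{\tau_n}\tilde P$, the process $W_n=\tilde W+\int_0^{\cdot\wedge\tau_n}\theta(u)\,dt$ is a Wiener process. Up to $\tau_n$, the field $u$ solves (9) driven by $W_n$. Lemma 7 gives $u=I+\Phi(W_n)$ up to $\tau_n$. Since $d\tilde P/d\tilde P_n=\mathcal E(\int\theta(u)\,dW_n)_{\tau_n}$, we conclude that
$$\tilde P\big(u-I\in\cdot\,,\ \|\theta(u)\|^2<n\big)=P_\theta\big(U\in\cdot\,,\ \|\theta\|^2<n\big).$$
Letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 5. Sharpness

The condition $A_r$ requires $Z_t\,\mathbb E_0[Z_T^{-1/(r-1)}|\mathcal F_t]^{r-1}$ to be uniformly bounded. It becomes weaker as $r$ increases.

**Proposition 8.** *There is a probability on $C([0,1];\mathbb R)$ that satisfies $A_r$ for every $r>2$ but fails $T_2$, even for the uniform norm.*

*Proof.* Take $Z_1$ proportional to $|W_1|$. By scaling, $A_r$ reduces to
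$$\sup_{x\in\mathbb R}\ \mathbb E_0|x+W_1|\,\big(\mathbb E_0|x+W_1|^{-1/(r-1)}\big)^{r-1}<\infty.$$
This holds because $1/(r-1)<1$, so that the second factor is $O((1+|x|)^{-1})$.

If $T_2$ held, it would pass to the law of $W_1$, which has density $\frac12|x|e^{-x^2/2}$. That law would then satisfy a Poincaré inequality [OV]. Let $f_\varepsilon$ equal $0$ for $x\le\varepsilon$, equal $\log(x/\varepsilon)/\log(1/\varepsilon)$ on $[\varepsilon,1]$, and equal $1$ for $x\ge1$. As $\varepsilon\to0$ its variance tends to $\frac14$, while its energy is $O(1/\log(1/\varepsilon))$. This is a contradiction. ∎

**Proposition 9.** *There is an equation satisfying (B), with $\sigma=1$ and $g=0$, whose law satisfies no logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le C\,\mathbb E|\nabla F|^2$. Here $|\nabla F|$ is the local Lipschitz constant for the uniform norm.*

*Proof.* Take $D=1$, $T=2$, $u_0=0$ and $\mathscr L=\frac12\partial_x^2$ with Neumann conditions. Put
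$$\bar u(t)=\int_0^1u(t,x)\,dx,\qquad S=\bigcup_{n\text{ even}}[n,n+1],\qquad h=1_{t>1}1_S(\bar u(1)).$$
The pair $(\bar u(1),\bar u(2)-\bar u(1))$ is a Lipschitz function of $u$. Its density is $\varphi(x)\varphi(y-1_S(x))$, where $\varphi$ is the standard Gaussian density. It suffices to disprove the inequality for this planar law.

For large even $n$, let $\psi_n$ equal $1$ on $[n,n+1]$ and decrease linearly to $0$ over an interval of length $1/n$ on each side. These two intervals lie outside $S$, apart from their endpoints. Their Gaussian mass is at most $Cm_n$, where $m_n=\int_n^{n+1}\varphi$.

Put $f=\psi_n(x)e^{sy/2}$ with $s=2\log n$. This function is admissible by truncation. We have
$$\mathbb Ef^2\ge m_ne^{s^2/2+s},\qquad \mathbb E(\partial_xf)^2\le Cn^2m_ne^{s^2/2},\qquad(\partial_yf)^2=\tfrac{s^2}4f^2.$$
Hence $\mathbb E|\nabla f|^2\le(C+\log^2n)\,\mathbb Ef^2$. On the other hand, Jensen's inequality gives
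$$\operatorname{Ent}(f^2)\ge \mathbb Ef^2\,\log\frac1{\mathbb P(f\ne0)}\ge\frac{(n-1)^2}2\,\mathbb Ef^2.$$
Letting $n\to\infty$ proves the claim. ∎

Thus Theorem 1 cannot be obtained from a logarithmic Sobolev inequality through the Otto–Villani theorem.
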